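\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\Q}{\mathcal Q}
\newcommand{\D}{\mathcal D}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title{\textbf{The Lorentz gas with weak angular scattering\\ in an arbitrary array of obstacles}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much angular scattering between collisions is needed for the linear Boltzmann equation to describe a Lorentz gas. Above an explicit threshold, which allows the scattering to vanish in the limit, the Boltzmann--Grad limit holds strongly for every separated array of obstacles with a density. The cubic lattice shows that the condition is necessary. Above a second threshold, which also allows vanishing scattering, the resolvents converge in norm, uniformly down to zero frequency, for every such array with a uniform density. This yields the heat equation in any joint limit of low density and long time.
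\end{abstract}

\section{Introduction}
The Lorentz gas consists of particles that travel at unit speed among fixed reflecting balls. If the medium between the balls produces some angular scattering, however faint, the particle density $u_\e(t,x,\theta)$ solves
\begin{equation}\label{eq}
\left\{
\begin{array}{cll}
\partial_tu_\e+\theta\cdot\nabla_xu_\e=\I_\e u_\e&\text{in}&(0,\infty)\times\Omega_\e\times\Sp,\\
u_\e(t,x,\theta)=u_\e(t,x,\mathcal R_{n(x)}\theta)&\text{on}&(0,\infty)\times\partial\Omega_\e\times\Sp,\\
u_\e=u_0&\text{on}&\{t=0\}\times\Omega_\e\times\Sp.
\end{array}\right.
\end{equation}
Here $d\ge2$, and $\Omega_\e$ is the complement in $\R^d$ of the closed balls of radius $\e$ centered at the points of a set $\mathcal C_\e$. The unit normal $n(x)$ points into $\Omega_\e$, and $\mathcal R_n\theta=\theta-2(\theta\cdot n)n$. We work in the Boltzmann--Grad scaling. Set
$$r=\e^{1/d},\qquad \ell=r^{d-1},\qquad\text{so that}\qquad \e=r\ell,\quad \ell^d=\e^{d-1}.$$
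The array is only required to be separated and to have a density: for some fixed $\kappa\in(0,1]$,
\begin{equation}\label{array}
|c-c'|\ge\kappa\ell\quad\text{for distinct }c,c'\in\mathcal C_\e,\qquad
\mu_\e:=\ell^d\sum_{c\in\mathcal C_\e}\delta_c\to\rho(x)\dd x\quad\text{vaguely}.
\end{equation}
The scattering operator has the general isotropic form
\begin{equation}\label{op}
\I_\e f(\theta)=\nu_\e\Delta_\theta f(\theta)+\mathrm{p.v.}\!\int_{\Sp}\big(f(\theta')-f(\theta)\big)\,b_\e(\theta,\mathrm d\theta'),
\end{equation}
where $\nu_\e\ge0$ and $b_\e$ is a nonnegative $O(d)$-invariant kernel that integrates $|\theta-\theta'|^2$. Its strength on the angular scale $a>0$ is measured by
\begin{equation}\label{Lambda}
\Lambda_\e(a):=\frac{2(d-1)\nu_\e}{a^2}+\int_{\Sp}\frac{|\theta-\theta'|^2}{a^2+|\theta-\theta'|^2}\,b_\e(\theta,\mathrm d\theta').
\end{equation}
We are mainly interested in the case where $\I_\e$ tends to $\I_0=0$. The question is whether $u_\e$ converges to the solution of the linear Boltzmann equation
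\begin{equation}\label{LB}
\partial_tu+\theta\cdot\nabla_xu=\I_0u+\rho\,\Q u,\qquad
\Q f(\theta):=\int_{\Sp}\big(f(\mathcal R_n\theta)-f(\theta)\big)(\theta\cdot n)_-\dd n .
\end{equation}

\smallskip\noindent
When $\I_\e=0$ the answer depends on the fine structure of the array. It is positive for Poisson arrays \cite{Gal,Spohn,BBS} and negative for lattices \cite{Golse}. Lattices and quasicrystals lead to kinetic equations in an extended phase space \cite{CG,MS,MS3}, and the limit process of a lattice is superdiffusive \cite{MT}. In the plane, equation \eqref{LB} has been recovered on average for randomly diluted and randomly displaced lattices \cite{CPR,RW,Wen}. Joint limits of low density and long time are treated for Poisson arrays in \cite{LT,MW}, on time scales bounded by a power of $1/\e$.

\smallskip\noindent
The closest work on a fixed array with scattering between the obstacles is that of Bernard, Caglioti and Golse \cite{BCG}. They consider a planar lattice of absorbing holes and a fixed bounded kernel, and find that the limit equation still has memory. To our knowledge, it was not known which scattering mechanisms erase the structure of the array, even for lattices and for a fixed Fokker--Planck or forward-peaked operator. The use of a noise too weak to appear in the limit equation goes back to \cite{OVY} in the theory of hydrodynamic limits.

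\smallskip\noindent
In this paper we answer the question. The condition is
\begin{equation}\label{H}
\Lambda_\e(\e)\to\infty .
\end{equation}
It says that, over one mean free path, the scattering displaces a particle by many obstacle radii with high probability. Under \eqref{H}, $u_\e$ converges strongly to the solution of \eqref{LB} for every array \eqref{array} (Theorem \ref{main}). If $\I_\e\to0$ and \eqref{H} fails, then even weak convergence fails for the cubic lattice (Theorem \ref{nec}). For $\I_\e=\nu_\e\Delta_\theta$ the condition reads $\nu_\e\gg\e^2$. For the forward-peaked kernel $\delta_\e|\theta-\theta'|^{1-d-2s}$, $0<s<1$, it reads $\delta_\e\gg\e^{2s}$.

We then show that, if the scattering is effective on the angular scale $r$, the Boltzmann resolvent is accurate in operator norm at all low frequencies (Theorem \ref{uniform}). The heat equation follows with no relation between the time scale and $\e$ (Corollary \ref{heat}). For $\I_\e=\nu_\e\Delta_\theta$ this requires $\nu_\e\gg\e^{2/d}$ if $d\ge3$, and $\nu_\e\gg\e\log^2\e$ if $d=2$. The scale $r$ is optimal for norm convergence, apart from the logarithm in the plane. We do not decide whether the heat equation holds on all time scales between the two thresholds.

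\smallskip\noindent
The rest of Section 1 contains notation and the basic flux identities. Section 2 proves an averaging lemma that is uniform in the scattering operator. Section 3 computes the effect of one collision. The Boltzmann--Grad limit is treated in Section 4 and the long time behavior in Section 5. Section 6 removes the angular cutoff used in the proofs.

\subsection{Definition of solution and basic notation.}
The parameter $\e$ is small and tends to zero along a sequence. We often omit it from $\Omega_\e$, $\I_\e$ and $\Lambda_\e$. The measure $\mathrm d\theta$ is the uniform probability on $\Sp$, while $\mathrm dn$ is the surface measure, so that $\sigma:=\int(\theta\cdot n)_-\dd n$ is the volume of the unit ball of $\R^{d-1}$. Functions on $\Omega\times\Sp$ are extended by zero. We write $\|\cdot\|_p$ both for the norm of $L^p(\R^d\times\Sp)$ and for the operator norm on it.

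Let $\beta_\e(m)$ be the eigenvalue of $-\I_\e$ on spherical harmonics of degree $m$. We always assume that $2\beta_\e(1)\le C_0$ for a fixed $C_0\ge1$. Then
\begin{equation}\label{mono}
\Lambda(1)\le2\beta_\e(1)\le C_0,\qquad \Lambda(a')\le\Lambda(a)\le(a'/a)^2\Lambda(a')\quad\text{for }a\le a'.
\end{equation}
We write $\I_\e\to\I_0$ if $\I_0$ has the form \eqref{op} and $\beta_\e(m)\to\beta_0(m)$ for all $m$. Constants $C$ depend only on $d,\kappa,C_0$ unless we say otherwise, and $o(1)$ refers to $\e\to0$ with the other parameters fixed. Separation gives $\mu_\e(B(x,s))\le C(s+\ell)^d$. In particular $\rho\le C$, and the obstacles fill a volume at most $C\e$ of each unit cube.

We say that $\I$ has a \emph{cutoff} if $\nu_\e=0$ and $b_\e$ has finite mass. In that case \eqref{eq} is a bounded perturbation of the billiard flow and defines a contraction semigroup on $L^p(\Omega\times\Sp)$, $1\le p<\infty$. For general $\I$, the Yosida approximations $\I^{(j)}=j\I(j-\I)^{-1}$ have the form \eqref{op} with a cutoff. Their semigroups are weakly equicontinuous in $t$, as one sees by testing with $C_c^\infty(\Omega\times\Sp)$. Hence a subsequence converges, for every $t$, in the weak operator topology of $L^2$. By the solution operator of \eqref{eq} we mean any such limit, and by its resolvent we mean its Laplace transform.

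Until Section 6, all proofs assume that $\I_\e$ has a cutoff. No constant will depend on the mass of $b_\e$.

We use two mollifiers. Fix an even smooth probability density $\eta$ supported in the unit ball, put $\eta_w=w^{-d}\eta(\cdot/w)$, and define
$$\Pi_wf=\eta_w*_xf,\qquad P_\alpha f(x,\theta)=\E f(x,O\theta),\qquad 0<w,\alpha\le1 .$$
Here $O$ has the Haar distribution on $SO(d)$ conditioned on $|O-\mathrm{Id}|\le\alpha$, in operator norm. For a unit vector $e$, the law of $Oe$ has density at most $C\alpha^{1-d}$. The operator $P_\alpha$ is self-adjoint and commutes with $\I$ and with all isometries of the sphere.

\subsection{Representation of the resolvents.}
Let $Jf(x,\theta)=f(x,-\theta)$. Conjugation by $J$ changes the sign of the transport term, so we may work with the generators
$$L^0=\theta\cdot\nabla_x+\I_\e,\qquad \bar L=L^0+\rho\,\Q\qquad\text{on }\R^d\times\Sp,$$
and with the generator $L$ given by $\theta\cdot\nabla_x+\I_\e$ on $\Omega\times\Sp$ with specular reflection. Their resolvents are denoted $R^0_\lambda$, $\bar R_\lambda$ and $R_\lambda$. The last one restricts its argument to $\Omega$ and extends the result by zero. Each family satisfies the resolvent identity, preserves positivity, has norm at most $1/\lambda$ on every $L^p$, and is turned into its adjoint by conjugation with $J$.

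The \emph{free process} $Z^0_t=(X^0_t,\Theta^0_t)$ has generator $L^0$, and the \emph{billiard process} $Z_t=(X_t,\Theta_t)$ has generator $L$. Thus $R_\lambda f(z)=\E_z\int_0^\infty e^{-\lambda t}f(Z_t)\dd t$, and similarly for $R_\lambda^0$. We couple the two processes so that they agree before
$$\tau=\inf\{t>0: X^0_t\notin\Omega\}.$$
The Markov property at time $\tau$ gives
\begin{equation}\label{couple}
\lambda\big|(R_\lambda-R^0_\lambda)f(z)\big|\le2\|f\|_\infty\,\E_ze^{-\lambda\tau}.
\end{equation}

\subsection{Flux identities.}
Let $\Gamma=\{(q,\theta):q\in\partial\Omega,\ \theta\cdot n(q)<0\}$, with the flux measure $\mathrm d\gamma=|\theta\cdot n|\dd S(q)\dd\theta$. For a function $\phi$ on $\Gamma$, put
\begin{gather*}
N\phi(z)=\one_\Omega\,\E_z\sum_{t:\,Z_{t-}\in\Gamma}e^{-\lambda t}\phi(Z_{t-}),\qquad
N^0\phi(z)=\E_z\sum_{t:\,Z^0_t\in\Gamma}e^{-\lambda t}\phi(Z^0_t),\\
N^1\phi(z)=\one_\Omega\,\E_z\big[e^{-\lambda\tau}\phi(Z^0_\tau)\big].
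\end{gather*}
The first sum runs over the collisions and the second over the entrances of the free path into the balls. For a start in $\Omega$, their common first term gives $N^1\phi$.

\begin{prop}\label{flux}
If the starting point has Lebesgue distribution on $\Omega\times\Sp$, then $(\tau,Z^0_\tau)$ has distribution $\Pb_{(q,-\theta)}(\tau>t)\dd t\dd\gamma(q,\theta)$ on $\{\tau<\infty\}$. Moreover, for $\phi\in L^1(\gamma)$ and $h(q,\theta):=\E_{(q,-\theta)}e^{-\lambda\tau}$,
\begin{equation}\label{kac}
\int N\phi=\int N^0\phi=\frac1\lambda\int\phi\dd\gamma,\qquad
\int N^1\phi=\frac1\lambda\int\phi\,(1-h)\dd\gamma,
\end{equation}
and $\Pi_wN^0\phi=R^0_\lambda\Pi_w(\phi\gamma)$.
\end{prop}
\begin{proof}
Fix the velocity path of the free process and let $Y_t=\int_0^t\Theta^0_s\dd s$. The map $(t,q)\mapsto q-Y_t$ on $(0,\infty)\times\partial\Omega$ has Jacobian $|\Theta^0_t\cdot n(q)|$. Therefore, for $G\ge0$,
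$$\int_{\R^d}\ \sum_{t:\,(x+Y_t,\Theta^0_t)\in\Gamma}G(t,x+Y_t)\dd x=\int_0^\infty\!\!\int_{\partial\Omega}G(t,q)\,(\Theta^0_t\cdot n)_-\dd S\dd t .$$
The points $x$ for which $x+Y$ meets $\partial\Omega$ tangentially, or at a jump time, form a null set. The choice $G=e^{-\lambda t}\eta_w(x_0+Y_t-q)\phi(q,\Theta^0_t)$ gives the formula for $\Pi_wN^0\phi$ at $x_0$, and hence the integral of $N^0\phi$.

The velocity process is reversible with respect to $\mathrm d\theta$. So the path run backwards from $(q,\theta)$ is a free path starting at $(q,-\theta)$. The forward path lies in $\Omega$ during $[0,t)$ exactly when the backward path has $\tau>t$. This gives the distribution of $(\tau,Z^0_\tau)$ and the integral of $N^1\phi$.

Finally, the billiard flow preserves Lebesgue measure and its collisions have intensity $\mathrm dt\dd\gamma$. The jumps caused by $\I$ occur at the times of an independent Poisson process and also preserve Lebesgue measure. Conditioning on these times gives the integral of $N\phi$.
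\end{proof}

If $|f|\le e^{-|x|}$ and $\lambda\ge2$, then $|R_\lambda f|$ and $|R^0_\lambda f|$ are at most $2\lambda^{-1}e^{-|x|}$, because the speed is one. The Markov property at $\tau$, identity \eqref{kac} and the bound on the volume of the obstacles give
\begin{equation}\label{crude}
\|(R_\lambda-R^0_\lambda)f\|_1\le C(\lambda^{-2}+\e)\qquad\text{if }|f|\le e^{-|x|},\ \lambda\ge2 .
\end{equation}

\section{Averaging lemma for weak scattering}
Transport converts angular regularity into spatial regularity. For a fixed diffusion or forward-peaked operator this is the hypoelliptic estimate of \cite{Bou,AS}. We need a version at a single scale, valid for every operator \eqref{op}. The proof uses a bounded odd multiplier, as in resolvent estimates for shear flows \cite{CZG}. Write
$$\D(f)=-\langle\I f,f\rangle_{L^2(\Sp)}=\tfrac12\iint|f(\theta')-f(\theta)|^2\,b_\e(\theta,\mathrm d\theta')\dd\theta .$$

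\begin{thm}\label{avg}
For $\lambda\ge1$ and $0<w\le1$,
$$\|(1-\Pi_w)R^0_\lambda\|_2\le C\Lambda(w)^{-1/3}.$$
\end{thm}
\begin{proof}
Fix a frequency $k\ne0$ and put $y=\theta\cdot k/|k|$. In this proof $\|\cdot\|$ is the norm of $L^2(\Sp)$, and a prime denotes evaluation at $\theta'$.

\smallskip\noindent\textit{Step 1. Control of an equatorial band.} We claim that there are $c_0\in(0,1)$ and $H_0>C_0$ such that
\begin{equation}\label{band}
\|f\|^2\le C\,\frac{\D(f)}{\Lambda(a)}+C\int_{|y|>c_0a}|f|^2\dd\theta\qquad\text{whenever }\Lambda(a)\ge H_0 .
\end{equation}
Note that $a<1$ in this case. Let $\Psi(s)=s^2/(1+s^2)$ and $V=\Psi(y/a)$. Since $\I$ commutes with rotations, \eqref{Ibound} gives
$$|\I V|+a|\nabla_\theta\I V|\le C\Lambda(a).$$
At a point with $y=0$, write $\theta'=\cos\vartheta\,\theta+\sin\vartheta\,e$, where $e$ is uniformly distributed among the unit vectors orthogonal to $\theta$. The mean of $(e\cdot k/|k|)^2$ is $1/(d-1)$. Also $\Psi(ts)\ge t^2\Psi(s)$ for $|t|\le1$, and $\sqrt2\sin\vartheta\ge|\theta-\theta'|$ for $\vartheta\le\pi/2$. The jumps with $\vartheta>\pi/2$ have total rate at most $\frac32\Lambda(1)$. Hence
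$$\I V\ge\frac{\Lambda(a)-\frac32C_0}{2(d-1)}\qquad\text{on }\{y=0\}.$$
For large $H_0$ and small $c_0$, it follows that $\I V\ge\Lambda(a)/C$ on $\{|y|\le c_0a\}$.

Put $W=2-V\in[1,2]$. Integrating the elementary inequality
$$\Big(\frac{|f'|^2}{W'}-\frac{|f|^2}{W}\Big)(W'-W)\le|f'-f|^2$$
gives $\int|f|^2\,W^{-1}\I V\dd\theta\le\D(f)$. The two bounds on $\I V$ now prove \eqref{band}.

\smallskip\noindent\textit{Step 2. The resolvent at frequency $k$.} Suppose $(\lambda-\mathrm ik\cdot\theta-\I)f=g$. We show that
\begin{equation}\label{symbol}
\|f\|\le C\Lambda(1/|k|)^{-1/3}\|g\| .
\end{equation}
Testing with $f$ gives $\|f\|^2+\D(f)\le\|f\|\|g\|$. So we may assume $\Lambda(1/|k|)\ge H_0^3$. By continuity there is $a>1/|k|$ with $\Lambda(a)=a|k|=:H$. By \eqref{mono}, $H^3\ge\Lambda(1/|k|)$, and in particular $H\ge H_0$.

Test the equation with $\chi f$, where $\chi=\max\{-1,\min\{y/a,1\}\}$, and take imaginary parts. The scattering term satisfies
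$$|\mathrm{Im}\langle\I f,\chi f\rangle|=\tfrac12\Big|\mathrm{Im}\iint(f'-f)(\chi'-\chi)\bar f\;b_\e(\theta,\mathrm d\theta')\dd\theta\Big|\le C\sqrt{H\D(f)}\,\|f\| .$$
The function $|k|y\chi$ is nonnegative, and it is at least $c_0^2H$ on $\{|y|>c_0a\}$. Thus
$$c_0^2H\int_{|y|>c_0a}|f|^2\dd\theta\le\|f\|\|g\|+C\sqrt{H\D(f)}\,\|f\| .$$
Inserting this in \eqref{band} yields
$$\|f\|^2\le CH^{-1}\|f\|\|g\|+CH^{-1/2}\|f\|^{3/2}\|g\|^{1/2}.$$
Hence $\|f\|\le C\|g\|/H$, which implies \eqref{symbol}.

\smallskip\noindent\textit{Conclusion of the proof.} Let $s=\min\{1,w|k|\}$. Then $|1-\widehat\eta(wk)|\le2s$, and $\Lambda(1/|k|)\ge s^2\Lambda(w)$ by \eqref{mono}. The result follows from \eqref{symbol} and Plancherel's theorem.
\end{proof}

\section{Estimates for a single collision}
In this section we compare $R_\lambda$ with $R^0_\lambda$ for large $\lambda$, when at most one collision matters. The flux through the obstacles is treated as a source in the whole space. The same device is used for a flat boundary in \cite{AC}.

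\subsection{Probability of an early hit.}
Define
\begin{equation}\label{omega}
\omega(\alpha)=(r/\alpha)^{d-1}\quad\text{if }d\ge3,\qquad\omega(\alpha)=(r/\alpha)\log(1/r)\quad\text{if }d=2 .
\end{equation}

\begin{prop}\label{geo}
Let $x\in\R^d$ and $\alpha,\delta,t\in(0,1]$, with $\delta\ell\ge10\e$. Call an obstacle distant if its center satisfies $|c-x|\ge\delta\ell$. Let $Y:[0,t]\to\R^d$ be a polygonal curve of unit speed with $Y_0=0$ and $|\dot Y_s-\dot Y_0|\le\frac12$. If $O$ is the random rotation defining $P_\alpha$, then
\begin{equation}\label{hit}
\Pb\big(x+OY\text{ meets a distant obstacle}\big)\le C\big(t+\delta^{1-d}\omega(\alpha)\big).
\end{equation}
Consequently, if $\tau'$ is the first time at which the free process meets a distant obstacle, and $h_x(\theta)=\E_{(x,\theta)}e^{-\lambda\tau'}$, then
\begin{equation}\label{hit2}
P_\alpha h_x\le C\big(\lambda^{-1}+\delta^{1-d}\omega(\alpha)\big).
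\end{equation}
\end{prop}
\begin{proof}
We have $\dot Y_s\cdot\dot Y_{s'}\ge\frac12$, so $|Y_s|$ increases at rate at least $\frac12$. An obstacle with $|c-x|=\varrho$ can be met only while $\big||Y_s|-\varrho\big|\le\e$. These times form an interval of length at most $4\e$ that does not depend on $O$. Fix a time $s_c$ in it. A hit forces $|x+OY_{s_c}-c|\le5\e$, so its probability is at most $C(\e/\alpha\varrho)^{d-1}$. The probability is zero unless $\varrho\le2t$ and $|x+Y_{s_c}-c|\le2\alpha\varrho+5\e$.

Consider $\varrho\in[s,2s)$ with $s=2^j\ell$, $j\ge0$. The relevant centers lie within $C(\alpha s+\ell)$ of a curve of length at most $5s$. By separation, there are at most $Cs(\alpha s+\ell)^{d-1}\ell^{-d}$ of them. Since $\ell^d=\e^{d-1}$, they contribute at most
$$Cs+Cs\,(\ell/\alpha s)^{d-1}.$$
The sum over $s=2^j\ell\le2t$ is at most $C(t+\omega(\alpha))$. There are at most $C$ centers with $\delta\ell\le\varrho<\ell$, and each contributes at most $C(r/\alpha\delta)^{d-1}$. This proves \eqref{hit}.

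The free path from $(x,O\theta)$ has the law of $x+OY$, where $Y$ is the free path from $(0,\theta)$. By \eqref{turn}, $Y$ violates the hypothesis of \eqref{hit} with probability at most $Ct$. So the mean over $O$ of $\Pb_{(x,O\theta)}(\tau'\le t)$ obeys the bound \eqref{hit}. For $t>1$ this is trivial. Integration against $\lambda e^{-\lambda t}\dd t$ gives \eqref{hit2}.
\end{proof}

\subsection{The collision term.}
\begin{prop}\label{one}
Let $\lambda\ge1$, $0<\alpha\le1$, $\ell\le w\le1$ and $\e\le w'\le w/4$. Suppose that $v$ and $\nabla_xv$ are bounded and continuous, and that
\begin{equation}\label{major}
\sup_{|y-x|\le w}\big(|v|+w|\nabla_xv|\big)(y,\theta)\le P_\alpha F(x,\theta)
\end{equation}
for some $0\le F\in L^1$. Then $U=R_\lambda(\lambda-L^0)v-v$ satisfies
$$\big\|\Pi_{w'}U-R^0_\lambda\big[(\Pi_{w'}\mu_\e)\,\Q v\big]\big\|_1\le C\Big(\lambda^{-4/3}+\omega(\alpha)+\frac\e{w'}+\frac{w'}w\Big)\|F\|_1 .$$
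\end{prop}
\begin{proof}
Let $F_c(\theta)$ be the mean of $F(\cdot,\theta)$ over $B(c,w/2)$. By \eqref{major} and separation,
\begin{equation}\label{Fc}
|v|+w|\nabla_xv|\le P_\alpha F_c\ \text{ on }B(c,w/2),\qquad \e^{d-1}\sum_c\int F_c\dd\theta\le C\|F\|_1 .
\end{equation}
Inside the obstacles $U=-v$. This part has $L^1$ norm at most $C\e\|F\|_1\le C\omega(\alpha)\|F\|_1$. In $\Omega$, Dynkin's formula gives $U=N\phi$, where
$$\phi(q,\theta)=v(q,\mathcal R_n\theta)-v(q,\theta)$$
is the jump of $v$ at a collision. Since $N\phi$ and $N^0\phi$ have the same first term, \eqref{kac} yields
\begin{equation}\label{NN}
\|N\phi-N^0\phi\|_1\le\int(N-N^1)|\phi|+\int(N^0-N^1)|\phi|=\frac2\lambda\int|\phi|\,h\dd\gamma .
\end{equation}

To estimate $h$, let $a\in(0,1]$. A path that leaves $q$ with normal velocity greater than $a$ cannot return to the same ball before its velocity has changed by $a$. All other balls are distant from $q$, with $\delta=\kappa/2$. By \eqref{turn} and \eqref{mono},
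$$|\theta\cdot n|\,h(q,\theta)\le a+\frac C{\lambda a^2}+h_q(-\theta).$$
On the sphere centered at $c$ we have $|\phi|\le P_\alpha(F_c+F_c\circ\mathcal R_n)$. Move $P_\alpha$ to the other factor, use \eqref{hit2} and \eqref{Fc}, and choose $a=\lambda^{-1/3}$. The right side of \eqref{NN} is then at most $C(\lambda^{-4/3}+\omega(\alpha))\|F\|_1$.

By Proposition \ref{flux}, $\Pi_{w'}N^0\phi=R^0_\lambda\Pi_{w'}(\phi\gamma)$, where
$$\Pi_{w'}(\phi\gamma)(x,\theta)=\e^{d-1}\sum_c\int\eta_{w'}(x-c-\e n)\big[v(c+\e n,\mathcal R_n\theta)-v(c+\e n,\theta)\big](\theta\cdot n)_-\dd n .$$
Only centers with $|x-c|\le w/2$ contribute. By \eqref{Fc}, replacing $v(c+\e n,\cdot)$ with $v(x,\cdot)$ costs $C(w'/w)\|F\|_1$ in $L^1$. Replacing next $\eta_{w'}(x-c-\e n)$ with $\eta_{w'}(x-c)$ costs $C(\e/w')\|F\|_1$. What remains is $(\Pi_{w'}\mu_\e)\Q v$.
\end{proof}

\section{The Boltzmann--Grad limit}
\subsection{Sufficiency of the condition.}
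Fix a level $H\ge16C_0$. Under \eqref{H} we can choose, for small $\e$, a scale $w_\e$ such that
\begin{equation}\label{scale}
\Lambda_\e(w_\e)=H.\qquad\text{By \eqref{mono},}\quad w_\e\le\sqrt{C_0/H}\le\tfrac14\quad\text{and}\quad w_\e/\e\to\infty .
\end{equation}
This scale may be much smaller than the spacing $\ell$, so $\Pi_{w_\e}\mu_\e$ need not be close to $\rho$. It becomes close after averaging along rays, through the gain of half a derivative in the classical averaging lemma \cite{GLPS}.

\begin{prop}\label{xray}
Assume \eqref{array} and \eqref{scale}. For $g\in C_c^\infty(\R^d\times\Sp)$ and $\lambda\ge1$,
$$\big\|R^0_\lambda\big[g\,\Pi_{w_\e}(\mu_\e-\rho)\big]\big\|_1\to0 .$$
\end{prop}
\begin{proof}
Write $w=w_\e$, and let constants depend on $g$. Take $\psi\in C_c^\infty(\R^d)$ equal to one within distance $1$ of the spatial support of $g$. The measures $\mathfrak m=\psi(\mu_\e-\rho)$ have bounded total variation, and $\widehat{\mathfrak m}\to0$ locally uniformly. The function in brackets is $G=g\,\Pi_w\mathfrak m$. For $0<t\le1$, set
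$$\bar G=\frac1t\int_0^tG(x+s\theta,\theta)\dd s,\qquad\chi=\frac1t\int_0^t(t-s)\,G(x+s\theta,\theta)\dd s .$$
Then $\theta\cdot\nabla_x\chi=\bar G-G$, that is,
$$G=\bar G+(\lambda-L^0)\chi-\lambda\chi+\I\chi .$$
We have $\|\chi\|_1+w^2\|\nabla^2_\theta\chi\|_1\le Ct$. By \eqref{Ibound} and \eqref{scale},
\begin{equation}\label{corr}
\|R^0_\lambda G\|_1\le\|\bar G\|_1+CHt .
\end{equation}
In $\bar G$, replace $g(x+s\theta,\theta)$ with $g(x,\theta)$, and use the Cauchy--Schwarz inequality and Plancherel's theorem. Since $\int|t^{-1}\int_0^te^{\mathrm isk\cdot\theta}\dd s|^2\dd\theta\le C/(1+t|k|)$, we obtain
$$\|\bar G\|_1\le Ct+C\Big(\int\frac{|\widehat\eta(wk)|^2\,|\widehat{\mathfrak m}(k)|^2}{1+t|k|}\dd k\Big)^{1/2}.$$
For $\varkappa\ge1$, separation gives
$$\int_{|k|\le\varkappa}|\widehat{\mathfrak m}|^2\dd k\le C\|\Pi_{1/\varkappa}\mathfrak m\|_2^2\le C\|\Pi_{1/\varkappa}\mathfrak m\|_\infty\le C(1+\e^{d-1}\varkappa^d).$$
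Summing over dyadic $\varkappa\ge\varkappa_0$, we see that the frequencies $|k|\ge\varkappa_0$ contribute to the integral at most
$$\frac Ct\sum_\varkappa\Big(\frac1\varkappa+\frac{(\e\varkappa)^{d-1}}{(1+w\varkappa)^d}\Big)\le\frac Ct\Big(\frac1{\varkappa_0}+\Big(\frac\e w\Big)^{d-1}\Big).$$
The frequencies $|k|\le\varkappa_0$ contribute $o(1)$. Let $\e\to0$, then $\varkappa_0\to\infty$, and finally $t\to0$ in \eqref{corr}.
\end{proof}

\begin{thm}[Boltzmann--Grad limit]\label{main}
Assume \eqref{array}, $\I_\e\to\I_0$ and $\Lambda_\e(\e)\to\infty$. Let $u_0\in L^p(\R^d\times\Sp)$ with $1\le p<\infty$, and let $u$ solve \eqref{LB} with datum $u_0$. Then, for every $T>0$,
$$\sup_{0\le t\le T}\|u_\e(t)-u(t)\|_p\to0 .$$
\end{thm}
\begin{proof}
Fix $v\in C_c^\infty(\R^d\times\Sp)$ and $\lambda\ge2$. Put $f=(\lambda-L^0)v$ and $G=R_\lambda f$, and choose $w_\e$ by \eqref{scale}. Apply Proposition \ref{one} with $\alpha=w=1$ and $w'=w_\e$, and Proposition \ref{xray} with $g=\Q v$. This gives
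\begin{equation}\label{s1}
\limsup_{\e\to0}\big\|\Pi_{w_\e}(G-v)-R^0_\lambda(\rho\Q v)\big\|_1\le C_v\lambda^{-4/3}+\sup_{w\le\sqrt{C_0/H}}\big(C_vw+\|(\Pi_w\rho-\rho)\Q v\|_1\big).
\end{equation}
The last term tends to zero as $H\to\infty$.

Next we remove the mollifier. By \eqref{Ibound}, $|f|+|G|\le C_{v,\lambda}e^{-|x|}$. For $M\ge2$ we have $G-MR_MG=R_M(f-\lambda G)$. Together with \eqref{crude}, this gives
$$\|G-MR^0_MG\|_1\le C_{v,\lambda}(M^{-1}+M\e).$$
By Theorem \ref{avg}, the function $(1-\Pi_{w_\e})MR^0_MG$ has $L^2$ norm at most $C_{v,\lambda}MH^{-1/3}$. It is also bounded by $C_{v,\lambda}e^{-|x|}$. So it tends to zero in $L^1$ as $H\to\infty$, uniformly in small $\e$. The same is true of $(1-\Pi_{w_\e})v$. Letting $H\to\infty$ and then $M\to\infty$, we deduce from \eqref{s1} that
$$\limsup_{\e\to0}\|G-v-R^0_\lambda(\rho\Q v)\|_1\le C_v\lambda^{-4/3}.$$
By \eqref{crude} we may replace $R^0_\lambda$ with $R_\lambda$ here. Thus
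$$\limsup_{\e\to0}\|R_\lambda(\lambda-\bar L)v-v\|_1\le C_v\lambda^{-4/3}.$$

The next step is a resolvent form of the subdivision into short time intervals used in \cite{Wen}. The resolvent identity gives
$$R_1(1-\bar L)v-v=\big(1+(\lambda-1)R_1\big)\big(R_\lambda(\lambda-\bar L)v-v\big).$$
The first factor has norm at most $\lambda$, and the left side does not depend on $\lambda$. Letting $\lambda\to\infty$ shows that $v_\e:=R_1(1-\bar L)v\to v$ in $L^1$.

Let $A=\theta\cdot\nabla_x+\I_0+\rho\Q$. Since $\beta_\e(m)\le Cm^2$, we have $\bar Lv\to Av$ in $L^1$. Hence $Lv_\e=v_\e-\one_\Omega(1-\bar L)v\to Av$. The semigroup of $\theta\cdot\nabla_x+\I_0$ has unit speed and commutes with rigid motions, which act transitively on $\R^d\times\Sp$. It therefore preserves $C_c^\infty$. So this space is a core for its generator, and also for the bounded perturbation $A$. Proposition \ref{TK} proves the theorem for $p=1$. The other cases follow by interpolation for data in $L^1\cap L^\infty$, and then by density.
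\end{proof}

\begin{rem}
When $\I_\e=0$ the $L^2$ norm is conserved, so strong convergence to a solution that dissipates is impossible. Under \eqref{H}, with $\I_0=0$, Theorem \ref{main} gives
$$\|u_0\|_2^2-\|u_\e(T)\|_2^2\to-2\int_0^T\langle\rho\Q u,u\rangle\dd t .$$
Thus the vanishing scattering dissipates exactly the amount predicted by the Boltzmann equation.
\end{rem}

\subsection{Necessity of the condition.}
The obstruction is that only primitive lattice points are visible from the origin. Without scattering, this produces the factor $1/\zeta(d)$ in the law of short free paths \cite{MS2}. We show that the factor survives when $\Lambda_\e(\e)$ is bounded.

\begin{thm}\label{nec}
Let $\mathcal C_\e=\ell\Z^d$ and $\I_\e\to0$, and suppose that $\liminf\Lambda_\e(\e)<\infty$. Then there are $t>0$ and $u_0\in C_c^\infty$ such that $u_\e(t)$ does not converge in the sense of distributions to the solution $u(t)$ of \eqref{LB} with $\rho=1$.
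\end{thm}
\begin{proof}
Pass to a subsequence with $\Lambda_\e(\e)\le H$. Start the billiard process uniformly in $([0,1]^d\cap\Omega)\times\Sp$, and let $t\le1$. By \eqref{turn}, for each fixed $a>0$ the free velocity changes by $a$ before time $1$ with probability $o(1)$. By averaging, \eqref{hit} with $\alpha=1$ also holds for a Haar distributed rotation.

\smallskip\noindent\textit{Step 1. The probability of no collision.} Proposition \ref{flux} holds with the same proof on the torus $\R^d/\ell\Z^d$. By periodicity,
$$\Pb(\tau\le t)=\int_0^t\big(\sigma-p_\e(s)\big)\dd s+o(1),\qquad
p_\e(s)=\iint(\theta\cdot n)_+\,\Pb_{(\e n,\theta)}(\tau\le s)\dd n\dd\theta .$$
Write the path in $p_\e(s)$ as $\e n+OY$, where $O$ is Haar distributed and $Y$ is an independent free path with fixed initial velocity. Let $\vartheta=\sup_{s'\le s}|\dot Y_{s'}-\dot Y_0|$.

Returns to the initial ball, and paths with $\vartheta\ge\frac12$, contribute $o(1)$. The event $\e\le\vartheta<\frac12$ has probability at most $CHs$ by \eqref{turn}. Conditioning on $Y$ and using \eqref{hit}, we see that it contributes at most $CHs^2+o(1)$.

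Suppose that $\vartheta<\e$ and that the path meets the ball centered at $c\ne0$. Then the ray from $\e n$ with direction $\theta$ meets $\bar B(c,(1+s)\e)$. Write $c=jc'$ with $j\ge1$ and $c'$ primitive in $\ell\Z^d$. By convexity the ray also meets $\bar B(c',(1+s)\e)$. The pairs $(n,\theta)$ with this property have weight
$$(1+o(1))\,\frac{\sigma^2}{|\Sp|}\Big(\frac{(1+s)\e}{|c'|}\Big)^{d-1},$$
uniformly in $c'$, because $\e/|c'|\le r$. Primitive points have density $1/\zeta(d)$, so the sum of $\e^{d-1}|c'|^{1-d}$ over $|c'|\le s+2\e$ tends to $|\Sp|s/\zeta(d)$. Therefore
$$\limsup p_\e(s)\le\sigma^2s/\zeta(d)+C(1+H)s^2 .$$
Since $\zeta(d)>1$, we can fix $t>0$ so small that
\begin{equation}\label{less}
\limsup\Pb(\tau>t)\le1-\sigma t+\frac{\sigma^2t^2}{2\zeta(d)}+C(1+H)t^3<e^{-\sigma t}.
\end{equation}

\smallskip\noindent\textit{Step 2. Comparison with the Boltzmann equation.} Suppose that $u_\e(t)\to u(t)$ in distributions for every $u_0\in C_c^\infty$. Then the law of $(Z_0,Z_t)$ converges weakly to its counterpart for the Boltzmann process, which moves freely up to time $t$ with probability $e^{-\sigma t}$. For $0<a<t$, the event
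$$\mathcal E=\{|X_t-X_0-t\Theta_0|<a^3/2\}$$
is open, so $\liminf\Pb(\mathcal E)\ge e^{-\sigma t}$.

Consider the paths with $\tau\le t$. The law of the first collision is dominated by $C\dd s\dd\gamma$ on a bounded region. By \eqref{hit} and \eqref{turn}, outside an event of probability $Ca+o(1)$ these paths have the following properties. The first collision occurs before time $t-a$ and has $|\theta\cdot n|\ge a$. No collision occurs in $(\tau,\tau+a]$. The velocity stays within $a/2$ of its initial value on each of $[0,\tau)$ and $(\tau,\tau+a]$.

The reflection changes the velocity by at least $2a$. So these paths satisfy $|\Theta_s-\Theta_0|\ge a$ on $(\tau,\tau+a]$, and
$$(X_0+t\Theta_0-X_t)\cdot\Theta_0=\tfrac12\int_0^t|\Theta_s-\Theta_0|^2\dd s\ge a^3/2 .$$
Hence $\Pb(\mathcal E)\le\Pb(\tau>t)+Ca+o(1)$. For small $a$ this contradicts \eqref{less}.
\end{proof}

\section{Norm convergence and diffusion}
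In this section $\mathcal C_\e=\ell\mathcal P$, where $\mathcal P$ is a $\kappa$-separated set with a uniform density:
\begin{equation}\label{U1}
s^{-d}\,\#\big(\mathcal P\cap(y+[0,s)^d)\big)\to\rho>0\quad\text{as }s\to\infty,\text{ uniformly in }y\in\R^d .
\end{equation}
Lattices and the vertex set of a Penrose tiling are examples. Constants may now depend on $\rho$. With $\omega$ as in \eqref{omega}, we assume that there are $a_\e\in(0,1]$ such that
\begin{equation}\label{U2}
\omega(a_\e)\to0,\qquad B_\e:=\inf_{m\ge1/a_\e}\beta_\e(m)\to\infty .
\end{equation}
By Proposition \ref{elem} and \eqref{mono}, this implies $\Lambda_\e(a_\e)\to\infty$. Set $\alpha=a_\e\,\omega(a_\e)^{1/d}$ and $w=\sqrt{\alpha a_\e}$. Then
\begin{equation}\label{scales}
\omega(\alpha)\to0,\qquad \ell\le r\ll\alpha\ll w\ll a_\e .
\end{equation}

\subsection{Regularity in the perforated domain.}
\begin{prop}\label{reg}
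Fix $\lambda\ge1$ and $1<p<\infty$. Let $G$ be $R_\lambda$ or $R^0_\lambda$, and let $S$ be $P_\alpha$, $\Pi_\alpha$ or $\Pi_w$. Then
$$\|(1-S)G\|_p+\|G(1-S)\|_p\to0 .$$
\end{prop}
\begin{proof}
By interpolation and the identity $G^*=JGJ$, it suffices to treat $\|(1-S)G\|_2$.

The billiard flow is unitary, so $\int\D(Gg)\dd x\le\|g\|_2^2$. On spherical harmonics of degree $m$, the operator $1-P_\alpha$ has norm at most $C\min\{1,\alpha m\}$. Splitting at $m=1/a_\e$ gives
$$\|(1-P_\alpha)G\|_2\le C\big(\alpha/a_\e+B_\e^{-1/2}\big)\to0 .$$
For the spatial mollifiers and $G=R^0_\lambda$ we use Theorem \ref{avg}. It remains to treat $G=R_\lambda$.

We first exclude concentration near the obstacles, using a radial multiplier of Morawetz type. Fix $0<\delta\le\kappa/4$ and let $\mathcal N=\{x:\operatorname{dist}(x,\mathcal C_\e)<\delta\ell\}$. Let $\psi(s)=s$ on $[0,\delta\ell]$, let $\psi$ vanish beyond $\kappa\ell/2$, and let it be affine in between. Put
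$$\Phi(x,\theta)=\sum_c\psi(|x-c|)\,\frac{\theta\cdot(x-c)}{|x-c|}.$$
Then $|\Phi|\le\delta\ell$ and $\I\Phi=-\beta_\e(1)\Phi$, and $\Phi$ increases at each reflection. Moreover, $\theta\cdot\nabla_x\Phi$ is a convex combination of $\psi'(s)$ and $\psi(s)/s$, where $s=|x-c|$. Hence $\theta\cdot\nabla_x\Phi\ge\one_{\mathcal N}-C\delta$. For $M\ge1$, Dynkin's formula gives $R_M(L^0-M)\Phi\le\delta\ell$, and so
$$MR_M\one_{\mathcal N}\le C\delta(1+M\ell).$$
The same holds for $R^0_M$. Interpolating with the $L^1$ bound and taking adjoints, we get for fixed $M$
\begin{equation}\label{near}
\|\one_{\mathcal N}MR_M\|_2+\|\one_{\mathcal N}MR^0_M\|_2\le C\sqrt\delta+o(1).
\end{equation}

Outside $\mathcal N$ every obstacle is distant. By \eqref{couple} and \eqref{hit2}, the operator $\one_{\mathcal N^c}P_\alpha M(R_M-R^0_M)$ has $L^\infty$ norm at most $C/M+o(1)$. Its $L^1$ norm is at most $2$. Also $\|G-MR_MG\|_2\le2/M$ by the resolvent identity. Now write
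\begin{align*}
G-P_\alpha MR^0_MG={}&(1-P_\alpha)G+\one_{\mathcal N}P_\alpha(G-MR^0_MG)\\
&+\one_{\mathcal N^c}P_\alpha(G-MR_MG)+\one_{\mathcal N^c}P_\alpha M(R_M-R^0_M)G .
\end{align*}
By \eqref{near} and the preceding bounds, its $L^2$ norm is at most $C\sqrt\delta+CM^{-1/2}+o(1)$. If $S$ is a spatial mollifier, then $\|(1-S)P_\alpha MR^0_M\|_2\to0$ by Theorem \ref{avg}. Let $\delta\to0$ and $M\to\infty$.
\end{proof}

\subsection{Convergence of the resolvents.}
\begin{prop}\label{norm}
Under \eqref{U1} and \eqref{U2}, $\|R_1-\bar R_1\|_2\to0$.
\end{prop}
\begin{proof}
Fix $\lambda\ge1$ and put $\Pi=\Pi_wP_\alpha$. For $g\in C_c$, the function $v=\Pi R^0_\lambda g$ satisfies \eqref{major} with
$$F=Cw^{-d}\one_{B(0,2w)}*_x|R^0_\lambda g|,\qquad\|F\|_1\le C\lambda^{-1}\|g\|_1 .$$
Moreover,
$$(\lambda-L^0)v=\Pi g+[P_\alpha,\theta\cdot\nabla_x]\,\Pi_wR^0_\lambda g,$$
and the last term has $L^1$ norm at most $C(\alpha/w)\|g\|_1$. By \eqref{U1} and \eqref{scales}, $\Pi_\alpha\mu_\e\to\rho$ uniformly. Proposition \ref{one} with $w'=\alpha$ therefore shows that
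$$W=\Pi_\alpha(R_\lambda\Pi-\Pi R^0_\lambda)-\rho R^0_\lambda\Q\,\Pi R^0_\lambda$$
satisfies $\|W\|_1\le C\lambda^{-7/3}+o(1)$. Clearly $\|W\|_\infty\le C\lambda^{-1}$. For $p=8/7$, interpolation gives $\|W\|_p\le C\lambda^{-13/6}+o(1)$.

Proposition \ref{reg} allows us to delete all the mollifiers from $W$. Also, $\bar R_\lambda-R^0_\lambda-\rho R^0_\lambda\Q R^0_\lambda$ has norm at most $C\lambda^{-3}$. Hence
$$\|R_\lambda-\bar R_\lambda\|_p\le C\lambda^{-13/6}+o(1).$$
The identity
$$R_1-\bar R_1=\big(1+(\lambda-1)R_1\big)(R_\lambda-\bar R_\lambda)\big(1+(\lambda-1)\bar R_1\big)$$
gives $\limsup\|R_1-\bar R_1\|_p\le C\lambda^{-1/6}$. Let $\lambda\to\infty$ and interpolate with $L^\infty$.
\end{proof}

An error that is small over one mean free time could accumulate over long times. Conservation of mass and reversibility prevent this.

\begin{thm}[Uniform approximation]\label{uniform}
Under \eqref{U1} and \eqref{U2},
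$$\sup_{0<\lambda\le1}\|\lambda R_\lambda-\lambda\bar R_\lambda\|_2\to0 .$$
\end{thm}
\begin{proof}
We work with real functions. Write $K=R_1$, $\bar K=\bar R_1$ and $\delta=\|K-\bar K\|_2$, so that $\delta\to0$. Put
$$E=K+\one_{\Omega^c}-\bar K .$$
Then $E1=0$ and $E^*=JEJ$. For $j\in\Z^d$, let $Q_j=(j+[0,1)^d)\times\Sp$ and let $f_j$ be the mean of $f$ on $Q_j$. Define
\begin{equation}\label{semi}
f^\circ=f-\sum_jf_j\one_{Q_j},\qquad[f]^2=\|f^\circ\|_2^2+\sum_{|i-j|=1}|f_i-f_j|^2 .
\end{equation}

\smallskip\noindent\textit{Step 1. The error involves only differences.} We claim that
\begin{equation}\label{form}
|\langle Ef,g\rangle|\le C\sqrt\delta\,[f][g]\qquad\text{if $f,g\in L^2$ and $f^\circ$ vanishes on the obstacles.}
\end{equation}
For $i\ne j$, let $E_{ij}=\one_{Q_i}E\one_{Q_j}=\one_{Q_i}(K-\bar K)\one_{Q_j}$. Since the speed is one,
$$\|E_{ij}\|_2\le\min\{\delta,Ce^{-|i-j|}\}\le C\sqrt\delta\,e^{-|i-j|/2}.$$
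The numbers $e_{ij}=\langle E\one_{Q_j},\one_{Q_i}\rangle$ are symmetric in $i,j$, because $E^*=JEJ$. Using also $E1=E^*1=0$, we find
\begin{align*}
\langle Ef,g\rangle={}&\langle(K-\bar K)f^\circ,g^\circ\rangle+\sum_{i\ne j}(f_j-f_i)\langle E_{ij}1,g^\circ\rangle\\
&+\sum_{i\ne j}(g_i-g_j)\langle E_{ij}f^\circ,1\rangle-\frac12\sum_{i\ne j}e_{ij}(f_i-f_j)(g_i-g_j).
\end{align*}
For $l\in\Z^d$ we have $\sum_i|f_{i+l}-f_i|^2\le C|l|^2[f]^2$. The Cauchy--Schwarz inequality, applied for each value of $j-i$, proves \eqref{form}.

\smallskip\noindent\textit{Step 2. Energy estimates.} Let $\|f\|_2=\|g\|_2=1$ and $0<\lambda\le1$. Put $u=\lambda R_\lambda f$ and $v=\lambda\bar R_\lambda^*g$. The resolvent identity gives
\begin{equation}\label{uv}
(1-K)u=\lambda K(f-u),\qquad(1-\bar K^*)v=\lambda\bar K^*(g-v).
\end{equation}
By Proposition \ref{coer}, $[v]^2\le C\lambda$.

Let $\tilde u=u$ in $\Omega$. On the part of $Q_j$ covered by obstacles, let $\tilde u$ be the mean of $u$ over the rest of $Q_j$. Then $\tilde u^\circ$ vanishes on the obstacles, $\|\tilde u\|_2\le2$, $K\tilde u=Ku$, and
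\begin{equation}\label{Eu}
E\tilde u=(1-\bar K)\tilde u-(1-K)u .
\end{equation}
Test \eqref{Eu} with $\tilde u$. By Proposition \ref{coer}, \eqref{form} and \eqref{uv},
$$[\tilde u]^2\le C\lambda+C\sqrt\delta\,[\tilde u]^2 .$$
Thus $[\tilde u]^2\le C\lambda$ as soon as $\e$ is small, independently of $\lambda$.

\smallskip\noindent\textit{Conclusion of the proof.} Test \eqref{Eu} with $v$ and use \eqref{uv}:
$$\lambda^{-1}\langle E\tilde u,v\rangle=\langle\bar K\tilde u,g-v\rangle-\langle K(f-u),v\rangle=\langle Ku,g\rangle-\langle\bar Kf,v\rangle+O(\delta).$$
The left side is $O(\sqrt\delta)$ by \eqref{form} and Step 2. Hence $\|K\lambda R_\lambda-\bar K\lambda\bar R_\lambda\|_2\le C\sqrt\delta$. The theorem follows from $R_\lambda=K+(1-\lambda)KR_\lambda$ and the same identity for $\bar R_\lambda$.
\end{proof}

\subsection{The heat equation.}
The gain part of $\Q$ is the convolution on the sphere with a positive integrable function. So the eigenvalues $q_m$ of $-\Q$ are positive for $m\ge1$ and tend to $\sigma$. In particular,
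\begin{equation}\label{gap}
\inf_{m\ge1}q_m>0,\qquad q_1=2\int(\theta\cdot n)_-^3\dd n=\frac{4\sigma}{d+1}.
\end{equation}

\begin{cor}[Diffusion limit]\label{heat}
Assume \eqref{U1}, \eqref{U2} and $\beta_\e(1)\to\beta\ge0$. Let $T_\e\to\infty$ at an arbitrary rate. Let $u_\e$ solve \eqref{eq} with datum $\varphi(x/\sqrt{T_\e})$, where $\varphi\in L^2(\R^d)$. Then
$$\sup_{t\ge0}\big\|u_\e(T_\e t,\sqrt{T_\e}\,x,\theta)-e^{tD\Delta}\varphi(x)\big\|_{L^2_{x,\theta}}\to0,\qquad D=\frac1d\Big(\beta+\frac{4\rho\sigma}{d+1}\Big)^{-1}.$$
\end{cor}
\begin{proof}
Let $A_\e$ and $\bar A_\e=\sqrt{T_\e}\,\theta\cdot\nabla_x+T_\e(\I_\e+\rho\Q)$ be the generators $L$ and $\bar L$ in the new variables. Dilations preserve operator norms, so Theorem \ref{uniform} with $\lambda=1/T_\e$ gives
$$\|(1-A_\e)^{-1}-(1-\bar A_\e)^{-1}\|_2\to0 .$$
Let $s_m=\beta_\e(m)+\rho q_m$. For $\psi\in C_c^\infty(\R^d)$, the function
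$$\bar v_\e=\psi+\frac{\theta\cdot\nabla\psi}{s_1\sqrt{T_\e}}+\frac{(\theta\cdot\nabla)^2\psi-\Delta\psi/d}{s_1s_2T_\e}$$
satisfies $\bar v_\e\to\psi$ and $\bar A_\e\bar v_\e=\Delta\psi/(ds_1)+O(T_\e^{-1/2})$ in $L^2$. It follows that $v_\e=(1-A_\e)^{-1}(1-D\Delta)\psi$ tends to $\psi$, and then $A_\e v_\e\to D\Delta\psi$. Proposition \ref{TK} gives convergence on bounded time intervals. Both $L^2$ norms are nonincreasing in $t$, and $e^{tD\Delta}\varphi\to0$ in $L^2$ as $t\to\infty$. So the convergence is uniform on $[0,\infty)$.
\end{proof}

The last result of this section shows that the scale $r$ cannot be lowered in Theorem \ref{uniform}.

\begin{prop}\label{channel}
If $\mathcal P=\Z^d$ and $\Lambda_\e(r)\to0$, then $\liminf\|R_1-\bar R_1\|_2>0$.
\end{prop}
\begin{proof}
By \eqref{mono}, we can choose $a$ with $a/r\to0$ and $\Lambda_\e(a)\to0$. Let $e_1$ be the first coordinate vector. Let $f$ and $g$ be the indicators of $\{|x|\le1,\ |\theta-e_1|\le a\}$ and $\{|x|\le2,\ |\theta-e_1|\le2a\}$. Start uniformly in the support of $f$, and fix $t$.

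By \eqref{turn}, the free velocity stays within $2a$ of $e_1$ up to time $t$ with probability $1-o(1)$. Given such a velocity path, the projection of the trajectory on $e_1^\perp$ has length at most $2at$. It meets the projection of the obstacles with probability at most
$$C(\e+at)\,\e^{d-2}\ell^{1-d}=C(\ell+at/r)\to0 .$$
So the billiard process agrees with the free process up to time $t$ with probability $1-o(1)$.

The process generated by $\bar L$ undergoes a $\Q$-collision before time $t$ with probability $1-e^{-\sigma t}$. After that its velocity has a uniformly integrable density, and so lies in the cap of $g$ with probability $o(1)$. Therefore
$$\langle(R_1-\bar R_1)g,f\rangle\ge\Big(\int_0^1e^{-t}(1-e^{-\sigma t})\dd t-o(1)\Big)\|f\|_2^2 .$$
Since $\|g\|_2\le C\|f\|_2$, the result follows.
\end{proof}

\section{Scattering operators without cutoff}
\begin{prop}
Theorems \ref{main}, \ref{nec} and \ref{uniform}, Corollary \ref{heat} and Proposition \ref{channel} hold for all operators \eqref{op}, and for every choice of solution operator in Section 1.1.
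\end{prop}
\begin{proof}
The eigenvalues of $-\I^{(j)}_\e$ are $j\beta_\e(m)/(j+\beta_\e(m))$. The number $\Lambda_\e(a)$ is the value at $\theta$ of $\I_\e$ applied to the smooth function $|\cdot-\theta|^2/(a^2+|\cdot-\theta|^2)$. So its analogue for $\I^{(j)}_\e$ converges to it as $j\to\infty$. Hence there are $j_0(\e)$ such that the hypotheses of the statement under consideration hold for $\I_\e^{(j(\e))}$ whenever $j(\e)\ge j_0(\e)$.

In the three convergence results, the error then tends to zero for every such choice of $j(\e)$. It therefore tends to zero uniformly in $j\ge j_0(\e)$. The errors are lower semicontinuous under weak convergence, so we may let $j\to\infty$. In Theorem \ref{main} we do this for data in $L^1\cap L^\infty$ and conclude by density.

The two negative results involve only scalar products with test functions. For each $\e$, finitely many of these can be approximated as closely as we wish by a suitable $j(\e)\ge j_0(\e)$. This proves Proposition \ref{channel}. For Theorem \ref{nec}, apply the same observation to increasing finite parts of a countable dense family of data and test functions. The time $t$ is fixed beforehand by \eqref{less}, which depends only on the bound $H$.
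\end{proof}

\appendix
\section{Appendix}
\begin{prop}\label{elem}
For $0<a\le1$, $1\le p\le\infty$ and smooth $f$ on the sphere,
\begin{equation}\label{Ibound}
\|\I f\|_{L^p(\Sp)}\le C\Lambda(a)\big(\|f\|_{L^p(\Sp)}+a^2\|\nabla_\theta^2f\|_{L^p(\Sp)}\big).
\end{equation}
Consequently, $\beta_\e(m)\le C\Lambda(1/m)\le Cm^2$ for $m\ge1$, and the free velocity satisfies
\begin{equation}\label{turn}
\Pb\Big(\sup_{s\le t}|\Theta^0_s-\Theta^0_0|\ge a\Big)\le Ct\Lambda(a).
\end{equation}
\end{prop}
\begin{proof}
By isotropy, $\I$ is a superposition over $\vartheta$ of the operators $M_\vartheta-1$, where $M_\vartheta$ averages over the points at geodesic distance $\vartheta$. Expand $f$ to second order along geodesics. The first order term has mean zero, and the geodesic flow preserves Liouville measure. Hence
$$\|M_\vartheta f-f\|_{L^p}\le C\min\big\{\|f\|_{L^p},\ \vartheta^2\|\nabla_\theta^2f\|_{L^p}\big\}.$$
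Use the first bound for $\vartheta>a$ and the second for $\vartheta\le a$. This proves \eqref{Ibound}. Applied to a spherical harmonic with $a=1/m$, it gives the bound on $\beta_\e(m)$.

For \eqref{turn}, take $f=|\cdot-\Theta^0_0|^2/(a^2+|\cdot-\Theta^0_0|^2)$. It vanishes at $\Theta_0^0$, is at least $\frac12$ at distance $a$ or more, and satisfies $|\I f|\le C\Lambda(a)$. Apply Dynkin's formula up to the minimum of $t$ and the exit time.
\end{proof}

\begin{prop}\label{coer}
Let $\rho>0$ be constant, and let $[\,\cdot\,]$ be given by \eqref{semi}. For real $f\in L^2$,
$$[f]^2\le C\langle(1-\bar R_1)f,f\rangle .$$
\end{prop}
\begin{proof}
Let $v=\bar R_1f$ and $V=\int v\dd\theta$, so that $v-f=\bar Lv$. By \eqref{gap},
$$\langle f-v,f\rangle=\|f-v\|_2^2-\langle\bar Lv,v\rangle\ge\|f-v\|_2^2+C^{-1}\|v-V\|_2^2 .$$
Take the Fourier transform of $v-f=\bar Lv$ and integrate against $\theta\cdot k/|k|$. This function has mean zero, and it is an eigenfunction of $\I+\rho\Q$ with bounded eigenvalue. We get
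$$\frac{|k|}d\,|\widehat V(k)|\le\|\widehat v-\widehat f\|_{L^2(\Sp)}+C(1+|k|)\,\|\widehat v-\widehat V\|_{L^2(\Sp)} .$$
Therefore
$$[V]^2\le C\sup_{|y|\le\sqrt d}\|V(\cdot+y)-V\|_2^2\le C\int\min\{1,|k|^2\}\,|\widehat V|^2\dd k\le C\langle f-v,f\rangle .$$
Finally, $[f]\le[V]+C\|f-v\|_2+C\|v-V\|_2$.
\end{proof}

We also use the following form of the Trotter--Kurtz theorem \cite[Chapter 1, Theorem 6.1]{EK}.

\begin{prop}\label{TK}
Let $A_\e$ and $A$ generate strongly continuous contraction semigroups on Banach spaces $X_\e$ and $X$, and let $\pi_\e:X\to X_\e$ be uniformly bounded linear maps. Suppose that, for each $v$ in a core of $A$, there are $v_\e$ in the domain of $A_\e$ with
$$\|v_\e-\pi_\e v\|+\|A_\e v_\e-\pi_\e Av\|\to0 .$$
Then $\|e^{tA_\e}\pi_\e f-\pi_\e e^{tA}f\|\to0$ for every $f\in X$, uniformly for bounded $t$.
\end{prop}

In both applications $\pi_\e$ is the restriction to the complement of the obstacles. The part of $e^{tA}f$ inside the obstacles tends to zero uniformly for bounded $t$, because their volume fraction is $O(\e)$.

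\begin{thebibliography}{99}
\bibitem{AC} R. Alonso and E. Cuba, \emph{Radiative transfer with long-range interactions in the half-space}, arXiv preprint (2019).
\bibitem{AS} R. Alonso and W. Sun, \emph{The radiative transfer equation in the forward-peaked regime}, Comm. Math. Phys. 338 (2015), 1233--1286.
\bibitem{BCG} E. Bernard, E. Caglioti and F. Golse, \emph{Homogenization of the linear Boltzmann equation in a domain with a periodic distribution of holes}, SIAM J. Math. Anal. 42 (2010), 2082--2113.
\bibitem{BBS} C. Boldrighini, L. Bunimovich and Ya. Sinai, \emph{On the Boltzmann equation for the Lorentz gas}, J. Stat. Phys. 32 (1983), 477--501.
\bibitem{Bou} F. Bouchut, \emph{Hypoelliptic regularity in kinetic equations}, J. Math. Pures Appl. 81 (2002), 1135--1159.
\bibitem{CG} E. Caglioti and F. Golse, \emph{On the Boltzmann--Grad limit for the two dimensional periodic Lorentz gas}, J. Stat. Phys. 141 (2010), 264--317.
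\bibitem{CPR} E. Caglioti, M. Pulvirenti and V. Ricci, \emph{Derivation of a linear Boltzmann equation for a lattice gas}, Markov Process. Related Fields 6 (2000), 265--285.
\bibitem{CZG} M. Coti Zelati and T. Gallay, \emph{Enhanced dissipation and Taylor dispersion in higher-dimensional parallel shear flows}, J. Lond. Math. Soc. 108 (2023), 1358--1392.
\bibitem{EK} S. Ethier and T. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.
\bibitem{Gal} G. Gallavotti, \emph{Rigorous theory of the Boltzmann equation in the Lorentz gas}, Nota interna 358, Istituto di Fisica, Universit\`a di Roma, 1972.
\bibitem{Golse} F. Golse, \emph{On the periodic Lorentz gas and the Lorentz kinetic equation}, Ann. Fac. Sci. Toulouse Math. 17 (2008), 735--749.
\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame and R. Sentis, \emph{Regularity of the moments of the solution of a transport equation}, J. Funct. Anal. 76 (1988), 110--125.
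\bibitem{LT} C. Lutsko and B. T\'oth, \emph{Invariance principle for the random Lorentz gas -- beyond the Boltzmann--Grad limit}, Comm. Math. Phys. 379 (2020), 589--632.
\bibitem{MS} J. Marklof and A. Str\"ombergsson, \emph{The Boltzmann--Grad limit of the periodic Lorentz gas}, Ann. of Math. 174 (2011), 225--298.
\bibitem{MS2} J. Marklof and A. Str\"ombergsson, \emph{The periodic Lorentz gas in the Boltzmann--Grad limit: asymptotic estimates}, Geom. Funct. Anal. 21 (2011), 560--647.
\bibitem{MS3} J. Marklof and A. Str\"ombergsson, \emph{Kinetic theory for the low-density Lorentz gas}, Mem. Amer. Math. Soc. 294 (2024).
\bibitem{MT} J. Marklof and B. T\'oth, \emph{Superdiffusion in the periodic Lorentz gas}, Comm. Math. Phys. 347 (2016), 933--981.
\bibitem{MW} K. Matthies and R. Winter, \emph{Improved geometric and recollision estimates for the invariance principle of the random Lorentz gas}, arXiv:2506.18539.
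\bibitem{OVY} S. Olla, S. R. S. Varadhan and H.-T. Yau, \emph{Hydrodynamical limit for a Hamiltonian system with weak noise}, Comm. Math. Phys. 155 (1993), 523--560.
\bibitem{RW} V. Ricci and B. Wennberg, \emph{On the derivation of a linear Boltzmann equation from a periodic lattice gas}, Stochastic Process. Appl. 111 (2004), 281--315.
\bibitem{Spohn} H. Spohn, \emph{The Lorentz process converges to a random flight process}, Comm. Math. Phys. 60 (1978), 277--290.
\bibitem{Wen} B. Wennberg, \emph{The Lorentz process with a nearly periodic distribution of scatterers}, arXiv:2210.00234.
\end{thebibliography}
\end{document}
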